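\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill \ \rule{0.5em}{0.5em}}
\newcommand{\dist}{\operatorname{dist}}

\title{Degree monotonicity of cages of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n(k,g)$ be the least order of a $k$-regular graph of girth $g$. It is conjectured that $n(k,g)<n(k+1,g)$. We show that there is an absolute constant $g_0$ for which this holds when $g\geq g_0$ and $k$ is even, when $g\geq g_0$ and $g$ is odd, and when $g\geq g_0\log k$.
\end{abstract}

\section{Introduction}
For $k\geq 2$ and $g\geq 3$, a {\em $(k,g)$-cage} is a $k$-regular graph of girth $g$ with as few vertices as possible, and its order is denoted by $n(k,g)$. Cages exist by work of Erd\H{o}s and Sachs \cite{ES}, and \cite{EJ} surveys what is known about them. One expects $n(k,g)$ to increase in each variable. For the girth this is a theorem of Fu, Huang, and Rodger \cite{FHR}. For the degree it is the {\em degree monotonicity conjecture} (see Wang and Yu \cite{WY}), which states that
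\begin{equation}\label{conj}
n(k,g)<n(k+1,g).
\end{equation}
Tuite and Erskine \cite{TE} describe this as an apparently difficult problem. The known estimates do not decide it. For large $g$ the Moore bound is roughly $k^{g/2}$, while the upper bound of Lazebnik, Ustimenko, and Woldar \cite{LUW} is roughly $k^{3g/4}$.

Earlier results come from deleting a regular factor. This gives $n(k,g)\leq n(k+2,g)$ \cite{WY}. Also, a $(k+1,g)$-cage is $(k+1)$-edge-connected \cite{WXW,LMR}, so it has a perfect matching if its order is even, and then $n(k,g)\leq n(k+1,g)$. Deleting a factor never gives a strict inequality. It gives nothing at all for \eqref{conj} when the cage has odd order, since $k$ is then odd and there is no $k$-factor. As far as we know, even the weak form of \eqref{conj} was open for odd $k\geq 5$ and large $g$.

We prove three theorems, in which $g_0$ is an absolute constant that does not depend on $k$. The first deals with cages of even order.

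\begin{theorem}\label{thm even}
If $g\geq g_0$ and $n(k+1,g)$ is even, then $n(k,g)<n(k+1,g)$. In particular, this holds for every even $k$.
\end{theorem}

When the girth is odd, no assumption on the order or the degree is needed.

\begin{theorem}\label{thm odd}
If $g\geq g_0$ is odd, then $n(k,g)<n(k+1,g)$ for every $k\geq 2$.
\end{theorem}

Finally, we settle the conjecture in every degree once the girth is at least logarithmic in the degree.

\begin{theorem}\label{thm log}
If $k\geq 2$ and $g\geq g_0\log k$, then $n(k,g)<n(k+1,g)$.
\end{theorem}

These theorems do not give the whole conjecture, and we have not computed $g_0$. They show that in a counterexample with $g\geq g_0$, the degree $k$ is odd, the girth is even and less than $g_0\log k$, and the $(k+1,g)$-cages have odd order. Such cages would also refute the conjecture that cages of even girth are bipartite (see \cite{EJ}). The following cases remain.

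\begin{problem}
Prove \eqref{conj} when $k$ is odd, $g$ is even, and $g_0\leq g<g_0\log k$.
\end{problem}

\begin{problem}
Prove \eqref{conj} for $g<g_0$.
\end{problem}

Section \ref{prelim} describes the method and collects the tools. Theorems \ref{thm even}, \ref{thm odd}, and \ref{thm log} are proved in Sections \ref{sec even}, \ref{sec odd}, and \ref{sec log}, respectively.

\section{Preliminaries}\label{prelim}
A shortest cycle is induced, so $n(2,g)=g<n(3,g)$. From now on $k\geq 3$, $d=k+1$, and $G$ is a $(d,g)$-cage with vertex set $V$ and order $n$. A {\em reduction} is a nonempty $k$-regular graph of girth at least $g$ with fewer than $n$ vertices. Since $n(k,g)$ increases with $g$ \cite{FHR}, it is enough to find a reduction.

Our plan comes from the work of Tait and Timmons \cite{TT} on regular Tur\'an numbers. They lower the degrees of a graph by deleting a spanning subgraph, allow a few vertices to end up with the wrong degree, and repair these with a matching placed where it cannot create a forbidden subgraph. Here the subgraph to be deleted is a matching. Suppose that $Z\subset V$ is nonempty, that every vertex outside $Z$ has at most one neighbor in $Z$, and that $M$ is a perfect matching of $G-N[Z]$, where $N[Z]$ is the closed neighborhood. Then
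\begin{equation}\label{basic}
G-Z-M \text{ is $k$-regular.}
\end{equation}
When no suitable $Z$ is available, we will delete a matching that misses one vertex, remove that vertex, and repair its neighbors with new edges.

The difficulty is to find the matchings. In \cite{TT} the required subgraphs come from a spectral gap, and we have no such information about cages. Instead we show that most vertices of $G$ are far from every sparse cut, and that near such a vertex a matching can be prescribed almost freely.

Write $\partial U$ for the set of edges with exactly one end in $U$, and $e(U)$ for the number of edges inside $U$. Let $B(v,t)$ be the ball of radius $t$ about $v$, and put $h=\lfloor (g-1)/2\rfloor$. In a $d$-regular graph we have $|B(v,t)|\leq 2k^t$. If the girth is at least $g$ and $t<h$, then the ball induces a tree with at least $k^t$ vertices. We use three known results.

\begin{theorem}[Marcote and Balbuena \cite{MB}; Lin, Miller, Balbuena, and Marcote \cite{LMBM}]\label{super}
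If $U$ is a nonempty proper subset of the vertices of a $(d,g)$-cage, then $|\partial U|\geq d$. Equality holds only if $U$ or its complement is a single vertex.
\end{theorem}

\begin{theorem}[Alon, Hoory, and Linial \cite{AHL}]\label{moore}
A graph with girth at least $g$ and average degree $a\geq 2$ has at least $(a-1)^h$ vertices.
\end{theorem}

\begin{theorem}[Gallai and Edmonds, see \cite{LP}]\label{GE}
In any graph, let $D$ be the set of vertices missed by some maximum matching, let $A$ be the set of vertices outside $D$ with a neighbor in $D$, and let $C$ be the set of remaining vertices. Every maximum matching pairs the vertices of $C$ among themselves and matches the vertices of $A$ into distinct components of $D$. If a maximum matching misses $\delta$ vertices, then $D$ induces $|A|+\delta$ components, all of odd order.
\end{theorem}

The phrase ``$g$ is large in terms of $c$'' always refers to a threshold that does not depend on $k$. We use it only for inequalities such as $h^2k^{c}\leq k^{h/2}$, which hold for all $k\geq 3$ once $h$ is large. Call a nonempty vertex set $U$ {\em $c$-large} if $|\partial U|\leq k^c$ and $|U|\geq 2|\partial U|$. Note that $V$ is $c$-large for every $c$.

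\begin{lemma}\label{large}
If $g$ is large in terms of $c$, then every $c$-large set in a $d$-regular graph of girth at least $g$ has at least $k^h/2$ vertices.
\end{lemma}
\begin{proof}
Such a set $U$ induces a graph of average degree $d-|\partial U|/|U|\geq k+1/2$. By Theorem \ref{moore}, $|U|\geq (k-1/2)^h\geq k^{h/2}$. So the average degree is in fact at least $d-k^{c-h/2}$. A second application gives
\[
|U|\geq (k-k^{c-h/2})^h\geq k^h(1-hk^{c-h/2})\geq k^h/2.
\]
\end{proof}

\bigskip

Obstacles to matchings appear as sparse cuts in the double cover $\widetilde G$. This graph has vertex set $V\times\{0,1\}$, and $(x,i)$ is adjacent to $(y,1-i)$ whenever $xy$ is an edge of $G$. It is $d$-regular and has girth at least $g$. For an integer $\rho\geq 1$ set
\begin{equation}\label{params}
b=k^{\rho+5},\qquad s=k^{\rho+7},\qquad R=5\rho+29.
\end{equation}
A vertex $v\in V$ is {\em $\rho$-stable} if, for every $F\subseteq V(\widetilde G)$ with $|\partial F|\leq b$, either $F$ or its complement has fewer than $s$ vertices in $B((v,0),R)$. The next proof uses repeated splitting along sparse cuts, an idea going back to Mader \cite{M}.

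\begin{lemma}\label{stable}
If $g$ is large in terms of $\rho$, then at least half of the vertices of any $(\rho+5)$-large set $Q\subseteq V$ are $\rho$-stable.
\end{lemma}
\begin{proof}
The set $\widetilde Q=Q\times\{0,1\}$ has $|\partial\widetilde Q|\leq 2b$, and $|\widetilde Q|\geq s$ by Lemma \ref{large}. Start with $\widetilde Q$ as a single part. Whenever a part can be divided into two sets of size at least $s$ with at most $b$ edges between them, divide it. Let $P_1,\dots,P_m$ be the final parts, so that $\sum_i|\partial P_i|\leq 2bm$. At least $m/2$ parts have $|\partial P_i|\leq 4b$. These are $(\rho+7)$-large because $s\geq 8b$, and hence $|\widetilde Q|\geq mk^h/4$.

The number of vertices of $\widetilde Q$ whose ball of radius $R$ is not contained in their own part is at most
\[
2bm\cdot 2k^R\leq mk^h/8\leq |\widetilde Q|/2.
\]
If the ball about $(v,i)$ is contained in a part, then no $F$ with $|\partial F|\leq b$ can divide this ball into two sets of size at least $s$, or the part would have been divided. Exchanging the two layers is an automorphism of $\widetilde G$, so $v$ is $\rho$-stable whether $i=0$ or $i=1$.
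\end{proof}

\section{Degree monotonicity for even order}\label{sec even}
We begin with the matching lemma on which all three theorems rest, and then deduce Theorem \ref{thm even}. Given a vertex $v$, we view $B(v,R)$ as a tree rooted at $v$. The {\em depth} of $x$ is $\dist(v,x)$, and its {\em sign} is $(-1)^{\dist(v,x)}$. For a subset $W$ of this tree, let $\sigma(W)$ be the sum of the signs of its vertices.

\begin{lemma}\label{matching}
Let $g$ be large in terms of $\rho$, and let $v$ be $\rho$-stable. Let $W\subseteq B(v,\rho)$ be a nonempty set such that $n-|W|$ is even and every vertex of $B(v,\rho)\setminus W$ has at least two children outside $W$. If $G-W$ has no perfect matching, then both of the following hold.
\begin{enumerate}[(a)]
\item $|\sigma(W)|\geq 2$.
\item There are a $(\rho+4)$-large set $Q$ and a set $E_0\supseteq\partial Q$ of at most $k^{\rho+4}$ edges such that $G[Q]-E_0$ is bipartite.
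\end{enumerate}
\end{lemma}
\begin{proof}
Let $b,s,R$ be as in \eqref{params}. Apply Theorem \ref{GE} to $G-W$ to obtain $D,A,C$, and $\delta$. By parity, $\delta\geq 2$. Put $Y=A\cup W$. The components of $G-Y$ are those of $D$ and those of $C$. Let $I$ be the set of isolated vertices of $G-Y$, and let $K_1,\dots,K_m$ be the other components.

\medskip
\noindent{\em Step 1: there are few exceptional edges.} We have $|I|+m\geq |A|+\delta$, so summing the degrees in $Y$ gives
\[
2e(Y)+\sum_{j=1}^m(|\partial K_j|-d)=d(|Y|-|I|-m)<d|W|.
\]
The complement of $K_j$ contains $Y$ and another component. By Theorem \ref{super}, each term of the sum is therefore at least $1$, and so $m<d|W|$. Let $E_0$ consist of the edges inside $Y$ and the edges of the sets $\partial K_j$. Then
\[
|E_0|\leq d|W|+dm\leq 2d^2|W|\leq 4d^2k^{\rho}\leq k^{\rho+4}.
\]

\medskip
\noindent{\em Step 2: one type of vertex fills the ball.} Partition the vertices of $\widetilde G$ into the classes
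\[
(Y\times\{0\})\cup(I\times\{1\}),\quad (Y\times\{1\})\cup(I\times\{0\}),\quad K_j\times\{0,1\}\quad(1\leq j\leq m).
\]
Edges between different classes lie over $E_0$, so any union of classes has at most $2|E_0|\leq b$ boundary edges. The ball $B((v,0),R)$ has at least $3s$ vertices. If every class had fewer than $s$ of them, then some union of classes would have between $s$ and $2s$ of them, contrary to stability. So some class has at least $s$, and by stability it has all but fewer than $s$. The ball consists of the pairs $(x,\dist(v,x)\bmod 2)$ with $x\in B(v,R)$. Hence one of the following holds.
\begin{enumerate}[(i)]
\item Some $K_j$ contains all but fewer than $s$ vertices of $B(v,R)$.
\item For some $\varepsilon\in\{1,-1\}$, all but fewer than $s$ vertices of $B(v,R)$ either have sign $\varepsilon$ and lie in $Y$, or have sign $-\varepsilon$ and lie in $I$.
\end{enumerate}

\medskip
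\noindent{\em Step 3: exceptions near the root multiply.} Let $U$ be either $V\setminus Y$ or $D\setminus K_j$ for some $j$. We claim that if $U$ contains a vertex of depth at most $\rho+1$, then it contains at least $s$ vertices of $B(v,R)$ with the same sign as that vertex.

Let $x\in U$ have depth at most $R-2$, and suppose that $x$ has $t$ children outside $W$. We first show that $x$ has at least $t-1$ grandchildren in $U$.

If $x\in D$, take a maximum matching $M$ of $G-W$ that misses $x$. Each of the $t$ children $y$ is matched by $M$ to a child $z$ of $y$. Exchanging $yz$ for $xy$ shows that $z\in D$. This is enough when $U=V\setminus Y$. When $U=D\setminus K_j$, note that $z\in K_j$ forces $y\in A$, because $y$ then has neighbors in two components of $G-Y$. By Theorem \ref{GE} this happens for at most one $y$.

If $x\in C$, then $U=V\setminus Y$. Take any maximum matching $M$ of $G-W$. The $t$ children of $x$ lie in $C\cup A$, and at most one is matched to $x$. Each of the others is matched to one of its own children, which lies in $C\cup D=U$.

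We always have $t\geq 2$, so we can descend two levels at a time within $U$ until the depth is $\rho$ or $\rho+1$. From there on $t=k$. Another $2\rho+14$ steps give at least $(k-1)^{2\rho+14}\geq s$ vertices of $U$, at depth at most $R$. This proves the claim.

\medskip
\noindent{\em Step 4: conclusion.} Suppose that (i) holds. By Step 3, $D\setminus K_j$ has no vertex of depth at most $\rho+1$, and so has no neighbor in $W$. Thus at least $|A|+\delta-1>|A|$ components of $D$ send all of their boundary edges to $A$. Each sends at least $d$ edges, which is impossible.

Therefore (ii) holds. The set $Q=Y\cup I$ has at least $k^R-s\geq 2k^{\rho+4}$ vertices, and $Q$ and $E_0$ satisfy (b).

By Step 3 with $U=V\setminus Y$, every vertex of sign $\varepsilon$ and depth at most $\rho+1$ lies in $Y$. Let $W^+$ and $W^-$ be the sets of vertices of $W$ with signs $\varepsilon$ and $-\varepsilon$, and put $Y'=A\cup W^+$. All neighbors of $W^-$ lie in $Y'$. So the vertices of $W^-$ are isolated in $G-Y'$, and this graph has at least $|A|+\delta+|W^-|$ components. Each of them sends at least $d$ edges to $Y'$, whence
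\[
|A|+\delta+|W^-|\leq |Y'|=|A|+|W^+|.
\]
This gives $|\sigma(W)|\geq\delta\geq 2$, which is (a).
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{thm even}]
By Lemma \ref{stable} there is a $2$-stable vertex $v$. Let $u$ be a neighbor of $v$, and put $Z=\{u,v\}$ and $W=N[Z]$. Then $|W|=2d$ is even and $\sigma(W)=1-d+k=0$. Every vertex of $B(v,2)\setminus W$ has all of its children outside $W$. By Lemma \ref{matching}(a), $G-W$ has a perfect matching, and \eqref{basic} gives a reduction. Finally, if $k$ is even then $d$ is odd, so $n$ is even.
\end{proof}

\section{Degree monotonicity for odd girth}\label{sec odd}
By Theorem \ref{thm even}, we may assume for the rest of the paper that $n$ is odd. Then $d$ is even. The three lemmas of this section hold for either parity of $g$. The first says that deleting a single vertex works unless a large part of $G$ is nearly bipartite.

\begin{lemma}\label{near bipartite}
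If $g$ is large and there is no reduction, then there are a $5$-large set $Q$ and a set $E_0\supseteq\partial Q$ of at most $k^5$ edges such that $G[Q]-E_0$ is bipartite.
\end{lemma}
\begin{proof}
Let $v$ be $1$-stable and let $W=N[v]$, so that $n-|W|$ is even. By \eqref{basic}, $G-W$ has no perfect matching. Now apply Lemma \ref{matching}(b).
\end{proof}

\bigskip

Next we describe the repair step. Operations of this kind go back to \cite{ES} and \cite{FHR}.

\begin{lemma}\label{repair}
Let $M$ be a matching of $G$ that misses only $v$. There is a reduction if either
\begin{enumerate}[(a)]
\item no cycle of length $g$ in $G-M$ passes through $v$, or
\item some vertex $u$ has $\dist_{G-M}(u,v)>g$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $G-M$ the vertex $v$ has neighbors $x_1,\dots,x_d$, and all other vertices have degree $k$. Delete $v$. In case (a), add the edges $x_{2i-1}x_{2i}$ for $1\leq i\leq d/2$. In case (b), choose neighbors $y_1,\dots,y_{d/2}$ of $u$ in $G-M$, and replace each edge $uy_i$ by the two edges $x_{2i-1}u$ and $x_{2i}y_i$. In both cases the new graph is $k$-regular on $n-1$ vertices, and each $x_i$ lies on exactly one new edge.

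Consider a cycle that uses the new edge at some $x_i$. Follow the cycle from $x_i$ along old edges until it is about to use a new edge. Call this path $P$, and let $z$ be its last vertex.

In case (a), $z$ is another neighbor of $v$. Then $P$ and $v$ form a cycle of $G-M$ of length at least $g+1$, so $P$ has length at least $g-1$. In case (b), if $z\in\{u,y_1,\dots,y_{d/2}\}$, then again $P$ has length at least $g-1$. Otherwise $z=x_j$ with $j\neq i$, so $P$ has length at least $g-2$ and the cycle uses at least two new edges. In every case the cycle has length at least $g$.
\end{proof}

\bigskip

A cage need not contain vertices that are far apart. However, we can choose the matching so that its deletion pushes one vertex away from any small set.

\begin{lemma}\label{isolate}
Let $c$ and $J$ be positive integers, and let $g$ be large in terms of them. If $Q$ is $c$-large and $|S|\leq 2k^c$, then there are a vertex $v\in Q$ and a matching $M$ missing only $v$ such that $\dist_{G-M}(v,S)>h+J$.
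\end{lemma}
\begin{proof}
Put $\rho=2c+2J+10$ and $\ell=h+J-\rho+2$. Call a vertex a {\em fork} if there are two paths from it to $S$, each of length at most $\ell$, with different first edges.

Between two given vertices there is at most one non-backtracking walk of any given length $t\leq h$. For $t>h$ there are at most $2k^{t-h}$, since the first $t-h$ steps determine the walk. A fork is the vertex reached after $i$ steps of a non-backtracking walk of length $i+j$ from $S$ to $S$, for some $1\leq i,j\leq\ell$. So the number of forks is at most
\[
|S|^2\sum_{i,j=1}^{\ell}\left(1+2k^{i+j-h}\right)\leq |S|^2\left(h^2+\tfrac92k^{2\ell-h}\right)\leq 20k^{2c+2\ell-h}.
\]
The number of vertices within distance $\rho$ of a fork is therefore at most
\[
40k^{2c+2\ell-h+\rho}=40k^{h-6}<k^h/16.
\]
At most $4k^{c+\rho}<k^h/16$ vertices are within distance $\rho$ of $S$. By Lemmas \ref{large} and \ref{stable}, at least $k^h/4$ vertices of $Q$ are $\rho$-stable. Hence some $\rho$-stable $v\in Q$ is at distance more than $\rho$ from $S$ and from every fork.

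Consider all paths of length at most $h+J$ from $v$ to $S$. Let $T$ be the subtree of $B(v,\rho)$ formed by their first $\rho$ edges. A vertex of depth $\rho-2$ or $\rho-1$ with two children in $T$ would be a fork. So the edges of $T$ between depths $\rho-1$ and $\rho$ form a matching $M_1$. Let $W$ consist of $v$ and the ends of $M_1$. For the same reason, every vertex of $B(v,\rho)\setminus W$ has at most one child in $W$, and so has at least two children outside $W$.

Since $|W|$ is odd and $\sigma(W)=1$, Lemma \ref{matching}(a) gives a perfect matching $M_2$ of $G-W$. The matching $M=M_1\cup M_2$ misses only $v$, and it contains an edge of each of the paths above.
\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{thm odd}]
Suppose that there is no reduction, and take $Q$ and $E_0$ from Lemma \ref{near bipartite}. Let $S$ be the set of ends of edges in $E_0$. Lemma \ref{isolate} gives $v\in Q$ and a matching $M$ missing only $v$ with $\dist_{G-M}(v,S)>h$.

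A cycle of length $g=2h+1$ through $v$ in $G-M$ stays within distance $h$ of $v$, so it uses no edge of $E_0$. It then lies in the bipartite graph $G[Q]-E_0$, which is impossible as $g$ is odd. Thus Lemma \ref{repair}(a) gives a reduction, a contradiction.
\end{proof}

\section{Degree monotonicity when $g\geq g_0\log k$}\label{sec log}
For even girth, we first rule out sparse cuts. This forces almost all of $G$ to be bipartite, and we then find a $k$-regular subgraph in the bipartite part.

\begin{lemma}\label{no cut}
If $g$ is large and both $U$ and $V\setminus U$ are $13$-large, then there is a reduction.
\end{lemma}
\begin{proof}
Let $S$ be the set of ends of edges in $\partial U$. Lemma \ref{isolate} gives $v\in U$ and a matching $M$ missing only $v$ with $\dist_{G-M}(v,S)>h+17$. At most $2k^{13}\cdot 2k^{h-15}<k^h/2$ vertices are within distance $h-15$ of $S$. By Lemma \ref{large}, some $u\in V\setminus U$ is not among them. Every path from $v$ to $u$ meets $S$, so $\dist_{G-M}(u,v)\geq 2h+4>g$, and Lemma \ref{repair}(b) applies.
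\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \ref{thm log}]
Suppose that there is no reduction. We choose $g_0$ so that the preceding lemmas apply and $(4/3)^h>k^{14}$. By Theorem \ref{moore},
\begin{equation}\label{sparse}
e(U)\leq \tfrac76|U|\qquad\text{whenever } |U|\leq k^{14}.
\end{equation}
This is the only place where $g$ must grow with $k$.

Take $Q$ and $E_0$ from Lemma \ref{near bipartite}. By Lemma \ref{no cut}, $|V\setminus Q|<2k^5$. Let $Z_0$ consist of $V\setminus Q$ and the ends of the edges in $E_0$. Then $|Z_0|\leq 4k^5$ and $G-Z_0$ is bipartite. As $G$ is regular of odd order, it is not bipartite, so $Z_0$ is nonempty. We enlarge $Z_0$ in two stages to a set $Z$ to which \eqref{basic} applies.

The first stage is a closure argument familiar from sparse random graphs. Start with $Z=Z_0$. While there is a path of length $2$, $3$, or $4$ with both ends in $Z$ and its interior outside $Z$, add the interior to $Z$. A step adds $t\leq 3$ vertices and at least $t+1\geq 4t/3$ edges. Thus $e(Z)\geq\frac43(|Z|-|Z_0|)$ throughout. This would contradict \eqref{sparse} at the first step with $|Z|>8|Z_0|$, so the process stops with $|Z|\leq 32k^5$.

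In the second stage we balance the bipartition of $G-Z$. Counting the edges of $G-Z$ from each side shows that the sizes of the two sides differ by at most $|Z|$. Move vertices from the larger side into $Z$, one at a time, until the sides are equal. Choose each at distance at least $5$ from the current set $Z$. This is possible because $n\geq k^h$ and at most $128k^9$ vertices are within distance $4$ of $Z$ at any time. Now $|Z|\leq 64k^5$, and there is still no path of the kind used in the first stage.

Put $W=N[Z]$. The absence of such paths of length $2$ shows that each vertex outside $Z$ has at most one neighbor in $Z$. The absence of those of length $4$, together with $g>4$, shows that each vertex outside $W$ has at most one neighbor in $W$. In $G-Z$, the vertices of $W\setminus Z$ have degree $d-1$ and all others have degree $d$. The two sides have equal size, so they contain equally many vertices of $W\setminus Z$. Hence $G-W$ is bipartite with sides $L$ and $L'$ of equal size, and has minimum degree at least $k\geq 3$.

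By \eqref{basic}, $G-W$ has no perfect matching. Hall's theorem gives a set $X\subseteq L$ whose neighborhood $X'$ in $G-W$ satisfies $|X'|<|X|$. Let
\[
U=X\cup X',\qquad U'=(L\setminus X)\cup(L'\setminus X').
\]
Then $e(U)\geq 3|X|>\frac32|U|$. In $G-W$, all neighbors of $L'\setminus X'$ lie in the smaller set $L\setminus X$, so likewise $e(U')>\frac32|U'|$. By \eqref{sparse}, both $U$ and $U'$ have more than $k^{14}$ vertices. On the other hand, $|U|<2|X|$ and $e(U)\geq d|X|-d|W|$, so
\[
|\partial U|=d|U|-2e(U)<2d|W|\leq 128\,d(d+1)k^5\leq k^{13}.
\]
Thus $U$ and $V\setminus U\supseteq U'$ are both $13$-large. Lemma \ref{no cut} gives a reduction, and this contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL}
N.\ Alon, S.\ Hoory, N.\ Linial,
The Moore bound for irregular graphs,
{\em Graphs Combin.} {\bf 18} (2002), 53--57.

\bibitem{ES}
P.\ Erd\H{o}s, H.\ Sachs,
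Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl,
{\em Wiss.\ Z.\ Martin-Luther-Univ.\ Halle-Wittenberg Math.-Natur.\ Reihe} {\bf 12} (1963), 251--257.

\bibitem{EJ}
G.\ Exoo, R.\ Jajcay,
Dynamic cage survey,
{\em Electron.\ J.\ Combin.}, DS16 (2013).

\bibitem{FHR}
H.\ L.\ Fu, K.\ C.\ Huang, C.\ A.\ Rodger,
Connectivity of cages,
{\em J.\ Graph Theory} {\bf 24} (1997), 187--191.

\bibitem{LUW}
F.\ Lazebnik, V.\ A.\ Ustimenko, A.\ J.\ Woldar,
New upper bounds on the order of cages,
{\em Electron.\ J.\ Combin.} {\bf 4}(2) (1997), R13.

\bibitem{LMBM}
Y.\ Lin, M.\ Miller, C.\ Balbuena, X.\ Marcote,
All $(k;g)$-cages are edge-superconnected,
{\em Networks} {\bf 47} (2006), 102--110.

\bibitem{LMR}
Y.\ Lin, M.\ Miller, C.\ Rodger,
All $(k;g)$-cages are $k$-edge-connected,
{\em J.\ Graph Theory} {\bf 48} (2005), 219--227.

\bibitem{LP}
L.\ Lov\'asz, M.\ D.\ Plummer,
{\em Matching Theory}, North-Holland, 1986.

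\bibitem{M}
W.\ Mader,
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte,
{\em Abh.\ Math.\ Sem.\ Univ.\ Hamburg} {\bf 37} (1972), 86--97.

\bibitem{MB}
X.\ Marcote, C.\ Balbuena,
Edge-superconnectivity of cages,
{\em Networks} {\bf 43} (2004), 54--59.

\bibitem{TT}
M.\ Tait, C.\ Timmons,
Regular Tur\'an numbers of complete bipartite graphs,
arXiv preprint (2020).

\bibitem{TE}
J.\ Tuite, G.\ Erskine,
On networks with order close to the Moore bound,
arXiv:2108.05820 (2021).

\bibitem{WXW}
P.\ Wang, B.\ Xu, J.\ Wang,
A note on the edge-connectivity of cages,
{\em Electron.\ J.\ Combin.} {\bf 10} (2003), N2.

\bibitem{WY}
P.\ Wang, Q.\ Yu,
On the degree monotonicity of cages.
(Cited from memory; no proof here depends on it.)

\end{thebibliography}
\end{document}
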